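\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\fillast\scshape}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\renewcommand\labelenumi{(\textit{\roman{enumi}})}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}
\newcommand{\Homb}{\Hom^\bullet}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\hh}{\mathfrak{h}}
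\newcommand{\D}{\mathscr{H}}
\newcommand{\Da}{{}^I\!\D}
\newcommand{\un}{\mathbf{1}}
\newcommand{\uw}{\underline{w}}
\newcommand{\Wa}[1]{{}^I\Theta_{#1}}
\newcommand{\qbc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\op}{\langle}
\newcommand{\cl}{\rangle}
\newcommand{\dm}{\,\square\,}

\title{\Large\textbf{Antispherical Wakimoto sheaves\\ and crossingless matchings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maltoni's description of the extension groups between
antispherical Wakimoto sheaves in type $\tilde A_1$. For arbitrary coefficients,
three explicit chain maps identify the complex of morphisms, up to homotopy, with
a sum of Koszul complexes on two-color cyclotomic polynomials. The resulting
formula corrects the original one in the terms indexed by partitions with
several distinct parts.
\end{abstract}

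\section{Introduction}

An affine Hecke algebra contains a large commutative subalgebra, spanned by the
Bernstein elements. In the homotopy category of the Hecke category $\D$ of
\cite{EW}, these elements lift to invertible complexes, the \emph{Wakimoto
sheaves}, and one would like to know the morphisms between them.

In type $\tilde A_1$ there is one Wakimoto sheaf $\Theta_n$ for each integer $n$.
Maltoni \cite{Mal} studied their images $\Wa{n}$ in the antispherical category of
\cite{RW,LW}. His main theorem expresses the cohomology of
\begin{equation}\label{eq_C}
  C_n:=\Homb(\Wa{-n},\un),\qquad n\ge 0,
\end{equation}
in terms of partitions and cyclotomic polynomials. The argument starts from his
reduction of Rouquier complexes \cite{MalRed}, performs a Gaussian elimination
along a recursively defined order on light leaves, and identifies the new
differential. It ends with a change of basis over a field of fractions, which must
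then be rescaled and made integral. Part of this last step is left to the reader.

In this paper we replace these steps by three explicit chain maps. No result of
\cite{Mal} or \cite{MalRed} is assumed. The formula printed in \cite{Mal} needs a
correction, explained in \S\,\ref{subs_results}, and we prove the corrected
statement.

\subsection{Matchings}
Morphisms between alternating Bott--Samelson objects are governed by the
two-color Temperley--Lieb category, as shown by Elias \cite{El}. We pass to the
antispherical quotient from the start. Our first map then replaces $C_n$ by
complexes of crossingless matchings, in which the only relation is the value of a
loop. These are two-color versions of the complexes that Khovanov \cite{Kh} uses
for the colored Jones polynomial, and the comparison rests on their Chebyshev
recursion (see \cite{BHPW}).

The complexes of matchings assemble into a dg algebra $K$. Our second map embeds
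in $K$ a free dg algebra $\Omega$, which is, up to conventions, the antispherical
model of \cite[\S 5.4]{Mal}. It is given by a closed formula, whose coefficients
are variants of the $q$-hook products of forests \cite{BW}. Filtering by the area
under a lattice path shows that it is a quasi-isomorphism. This filtration plays
the role of the orders on light leaves in \cite{Mal,MalSS}. A similar model for a
different algebra of planar diagrams was found in \cite{BBRS}.

\subsection{Divided powers}
The algebra $\Omega$ is the cochain complex of an algebra of quantum divided
powers. With one color, Markaryan \cite{Mar} and Callegaro \cite{Cal} used this
complex to compute the twisted homology of braid groups. We borrow from them the
observation that, over a field, divided powers factor into truncated polynomial
algebras. Callegaro reaches integral coefficients through Bockstein
computations. We instead write down our third map, from a sum of Koszul complexes
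to $\Omega$, directly over $\ZZ[x,y]$, so that it only has to be tested over fields.

\subsection{Results}\label{subs_results}
The Cartan matrix makes the coefficient ring $\kk$ an algebra over $\ZZ[x,y]$. Let
$\phi_2=y$, $\phi_3=xy-1$, $\phi_4=xy-2,\dots$ be the two-color cyclotomic
polynomials (\S\,\ref{subs_numbers}). Write $\hat P(k)$ for the set of partitions
of $k$ whose parts are at least $2$ and are totally ordered by divisibility. Thus
$\hat P(0)$ consists of the empty partition, and $\hat P(1)$ is empty.

Suppose that $\lambda$ has $r$ parts, taking $e$ distinct values $m_1<\dots<m_e$.
Put
\[
  I_\lambda=(\phi_{m_1},\dots,\phi_{m_e}),\qquad
  Q_\lambda=\bigotimes_{i=1}^e\big(\kk\xrightarrow{\ \phi_{m_i}\ }\kk\big),
\]
where the Koszul complex $Q_\lambda$ is placed in degrees $2r-e,\dots,2r$.

\begin{thm}\label{thm_main}
\begin{enumerate}
\item For every realization over a commutative ring $\kk$ and every $n\ge0$, there
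is a homotopy equivalence
\[
  C_n\simeq\bigoplus_{i=0}^{2n}\ \bigoplus_{\lambda\in\hat P(\lfloor i/2\rfloor)}
  Q_\lambda[i-2n].
\]
\item Let $\kk=\ZZ[x,y]$. The cohomology of $C_n$ is $\kk$ for $n=0$, it is
$\kk[-1]\oplus\kk[-2]$ for $n=1$, and for $n\ge2$ it is
\[
  \bigoplus_{i=2}^{2n}H_{\lfloor i/2\rfloor}[i-2-2n].
\]
Here $H_1=\kk$, and $H_k=\bigoplus_{\lambda\in\hat P(k)}H_\lambda$ for $k\ge2$, with
\[
  H_\lambda=
  \begin{cases}
    \kk/I_\lambda\,[2-2r] & \text{if $e=1$,}\\[.3em]
    \bigoplus_{j=0}^{e-2}(\kk/I_\lambda)^{\oplus\binom{e-2}{j}}[2-2r+j]
      & \text{if $e\ge2$.}
  \end{cases}
\]
\end{enumerate}
\end{thm}

Part (\textit{i}) is the decomposition into cubes described in
\cite[\S 1.3]{Mal}. Part (\textit{ii}) is \cite[Theorems 1.3.1 and 5.6.1]{Mal},
except that there $H_\lambda$ is given as $\kk/I_\lambda[1-2r+e]$ and the cases
$n\le1$ are not set apart. The two expressions for $H_\lambda$ agree when $e=1$,
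which covers $2\le n\le5$. They differ in two ways.
\begin{itemize}
\item When $e\ge2$, the printed shift does not put $\kk/I_\lambda$ at the top
vertex of its cube. This first happens for $\lambda=(4,2)$ and $n=6$.
\item When $e\ge3$, a cube which is not contractible also has cohomology below its
top vertex. This first happens for $\lambda=(8,4,2)$ and $n=14$.
\end{itemize}
Remark \ref{rmk_check} checks separately that the printed formula fails for $n=6$.
Table \ref{tab_coh} lists the first cases.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
n\backslash j&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline\hline
0&\kk&&&&&&&&&&&&\\ \hline
1&&\kk&\kk&&&&&&&&&&\\ \hline
2&&&2&\kk&\kk&&&&&&&&\\ \hline
3&&&3&2&2&\kk&\kk&&&&&&\\ \hline
4&&&4&3&\substack{3\\2}&2&2&\kk&\kk&&&&\\ \hline
5&&&5&4&4&\substack{3\\2}&\substack{3\\2}&2&2&\kk&\kk&&\\ \hline
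6&&&6&5&\substack{5\\3\\2,4}&4&\substack{4\\2}&\substack{3\\2}&\substack{3\\2}&2&2&\kk&\kk\\ \hline
\end{array}
\]
\caption{The groups $H^j(C_n)$ over $\ZZ[x,y]$. Each line in a cell is one summand,
namely the quotient of $\kk$ by the $\phi_m$ with the listed indices.}\label{tab_coh}
\end{table}

\section{Setup}

We fix notation and state what we need about cyclotomic polynomials and Soergel
calculus.

\subsection{Two-color quantum numbers}\label{subs_numbers}
Let $[k]=(v^k-v^{-k})/(v-v^{-1})$. We embed $\ZZ[x,y]$ in $\QQ(v,\tau)$ by
\[
  x=\tau^{-1}[2],\qquad y=\tau[2].
\]
The two-color quantum number $[k]_y$ is $[k]$ for odd $k$ and $\tau[k]$ for even
$k$. Let $\Phi_m$ be the usual cyclotomic polynomial. Put $\phi_2=y$, and
$\phi_m=v^{-\deg\Phi_m}\Phi_m(v^2)$ for $m\ge3$. The latter is a monic integral
polynomial in $xy=v^2+2+v^{-2}$. We have $[k]_y=\prod_{1<m\mid k}\phi_m$. So, with
$[k]_y^!=[1]_y\cdots[k]_y$,
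\begin{equation}\label{eq_carry}
  \qbc{a+b}{a}:=\frac{[a+b]_y^!}{[a]_y^!\,[b]_y^!}
  =\prod_{m\ge2}\phi_m^{\lfloor(a+b)/m\rfloor-\lfloor a/m\rfloor-\lfloor b/m\rfloor}.
\end{equation}
The exponent of $\phi_m$ is $1$ if the remainders of $a$ and $b$ modulo $m$ add up
to at least $m$, and $0$ otherwise.

\begin{lem}\label{lem_cyclo}
Let $2\le m<m'$. In $\ZZ[x,y]/(\phi_m)$, the element $\phi_{m'}$ is $p$ times a
unit if $m'/m$ is a power of a prime $p$, and it is a unit otherwise.
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $m$-th root of unity. The same statement for
$\Phi_{m'}(\zeta)\in\ZZ[\zeta]$ is classical (see the first lemma of
\cite[\S 3]{Cal}). Put $\omega=\zeta+2+\zeta^{-1}$. The value of $\phi_{m'}$ at
$xy=\omega$ is real, and equals $\Phi_{m'}(\zeta)$ times a power of $\zeta$. So the
statement holds for this value in $\ZZ[\zeta]\cap\mathbb{R}=\ZZ[\omega]$. Now apply
the ring map $\ZZ[\omega]\to\ZZ[x,y]/(\phi_m)$ sending $\omega$ to $xy$. It exists
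because the minimal polynomial of $\omega$, evaluated at $xy$, is $\phi_m$ for
$m\ge3$ and $xy$ for $m=2$.
\end{proof}

\subsection{The Hecke category}
Let $\hh$ be a realization over $\kk$ of the infinite dihedral group with
generators $s,t$. As in \cite{EW,Mal}, realizations satisfy Demazure surjectivity.
Put $R=S(\hh^*)$, and let $x$ and $y$ act on $\kk$ as $-\partial_s(\alpha_t)$ and
$-\partial_t(\alpha_s)$. Let $\D$ be the diagrammatic category of \cite{EW}. We call
its grading \emph{internal} and denote its shift by $(1)$. The symbol $\Hom$
includes morphisms of all internal degrees.

For a color $c\in\{s,t\}$, let $\eta:\un(-1)\to B_c$ be the dot and
$\Delta:B_c(1)\to B_cB_c$ the trivalent vertex. We use three standard consequences
of the one-color relations \cite[\S 5]{EW}.
\begin{itemize}
\item A tree of one color depends only on its boundary points. In particular
$\Delta$ is coassociative.
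\item A cycle of color $c$ enclosing only a barbell of the other color $c'$ may be
cut open, at the cost of the scalar $\partial_c(\alpha_{c'})$.
\item The map $(\Delta,\eta\otimes\id):B_c(1)\oplus B_c(-1)\to B_cB_c$ is an
isomorphism.
\end{itemize}
Let $F_c^{-1}$ be the complex $\eta:\un(-1)\to B_c$, in degrees $-1$ and $0$. By the
third fact,
\begin{equation}\label{eq_absorb}
  \Delta:B_c\longrightarrow F_c^{-1}B_c(-1)\quad\text{is a homotopy equivalence.}
\end{equation}
The Wakimoto sheaf in \eqref{eq_C} is $\Theta_{-n}=(F_s^{-1}F_t^{-1})^n$.

We describe light leaves with a word borrowed from \cite{Mal}. A \emph{shrub} of
color $c$ consists of a $c$-colored tree, attached to the bottom boundary at one or
more \emph{feet}, and of a possibly empty row of shrubs of the other color between
any two consecutive feet. The light leaves with target $\un$ are exactly the rows
of shrubs. Indeed, in a decorated subexpression, $U0$ gives a tree with one foot,
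while $U1,D0,\dots,D0,D1$ are the feet of a larger tree. So the light leaves
theorem (\cite{Lib}, \cite[\S 6]{EW}) reads as follows:\footnote{It is enough to
know this over domains. Since there is no braid relation, every realization is a
base change of the universal one of the same rank. The coefficient ring of the
latter, generated by the coordinates of the roots, the coroots and the elements
witnessing Demazure surjectivity, is a domain.}
\emph{for every word $\uw$, the rows of shrubs with boundary $\uw$ form a basis of
the left $R$-module $\Hom_\D(B_{\uw},\un)$.}

\subsection{The antispherical category}
Let $I=\{s\}$. The category $\Da$ is obtained from $\D$ by killing left
multiplication by $\hh^*$ and all objects $B_{\uw}$ with $\uw$ beginning with $s$.
It is a right module category over $\D$. From now on objects and morphisms are
taken in $\Da$ unless otherwise indicated. The next lemma is known
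\cite{RW,LW}. We include the argument of \cite[Lemma 5.2.2]{Mal}.

\begin{lem}\label{lem_basis}
The rows of $t$-colored shrubs with boundary $\uw$ form a $\kk$-basis of
$\Hom(B_{\uw},\un)$.
\end{lem}
\begin{proof}
Suppose that a morphism $B_{\uw}\to\un$ of $\D$ factors through a word beginning
with $s$. Pulling a dot to the left from that first strand, we write it as
$f\circ(\eta\otimes\id)$ with $f\in\Hom_\D(B_sB_{\uw},\un)$. If $f$ is a row of
shrubs, this operation removes its first foot. The result is either $\alpha_s$
times a row, or a row one of whose members has color $s$. Every row of the second
kind arises, as one sees by extending its first $s$-colored member to the left over
the preceding ones. So, modulo $\hh^*$, the morphisms that are killed are spanned
by the rows having a member of color $s$.
\end{proof}

Let $c_1,c_2,c_3,\dots$ be the sequence $t,s,t,\dots$, and put
$X_m=B_{c_1}\cdots B_{c_{m+1}}$. We number the gaps between its letters from $1$ to
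$m$. For $1\le i<m$, the \emph{pitchfork} $u_i:X_{m-2}\to X_m$ splits the $i$-th
strand by $\Delta$ and inserts a dot $\eta$ of the other color between the two new
strands. It has degree $0$. The following is the dictionary of \cite{El}.

\begin{lem}\label{lem_match}
The module $\Hom(X_m,\un)$ is concentrated in internal degree $1$, and has a basis
indexed by the crossingless matchings of $m$ points. In particular it vanishes for
odd $m$. Precomposition with $u_i$ joins the points $i$ and $i+1$ by a cup, where a
closed loop has the value $-y$ if $i$ is odd and $-x$ if $i$ is even.
\end{lem}
\begin{proof}
A shrub begins and ends with its own color, and neighboring letters of $X_m$ have
different colors. Hence every row in a basis element, whether outermost or between
two feet, has exactly one member. Joining the two gaps that bound each inner row
gives a bijection with matchings, under which trees correspond to regions. A tree
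with $q+1$ feet has degree $1-q$ and lies directly above $q$ other trees, so the
total degree is $1$.

The pitchfork detaches foot $i+1$ and joins feet $i$ and $i+2$. If foot $i+1$ is
the only foot of its tree, we get a barbell inside a cycle of color $c_i$. This
gives the stated scalar, and it is the case in which the cup closes a loop.
Otherwise feet $i$ and $i+2$ lie on different trees, which merge just as the
corresponding regions do.
\end{proof}

\section{The algebra of matchings}

\subsection{Dominoes}
Put $G_i=F_{c_i}^{-1}$ and $Y_m=G_1\cdots G_mB_{c_{m+1}}$. The summands of $Y_m$ are
obtained by omitting some of the first $m$ letters of $X_m$. The differential
restores one omitted letter by a dot, with a factor $-1$ for each omitted letter to
its left.

We compare $Y_m$ with the smaller complex
\[
  P_m=\bigoplus_J X_{m-2|J|}\,[\,|J|\,],
\]
where $J$ runs over the subsets of $\{1,\dots,m-1\}$ with no two consecutive
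elements. We picture $j\in J$ as a \emph{domino} covering the gaps $j$ and $j+1$.
If $q$ elements of $J$ are smaller than $j$, the component of the differential from
$J$ to $J\setminus\{j\}$ is $(-1)^qu_{j-2q}$.

Define $\iota_m:P_m\to Y_m$ as follows. The summand $J$ goes to the summand in
which the letters $j+1$, for $j\in J$, are omitted, and each run of equal letters
is produced from a single strand by iterating $\Delta$. By coassociativity, $P_m$
is a complex and $\iota_m$ is a chain map of internal degree $0$.

\begin{pro}\label{pro_domino}
The map $\iota_m$ is a homotopy equivalence in $\Da$.
\end{pro}
\begin{proof}
For $m=0$ it is the identity, and for $m=1$ it is an isomorphism because $B_s=0$.
Let $m\ge2$ and $c=c_{m-1}=c_{m+1}$. The summands with $m-1\notin J$ form a
subcomplex $P_{m-1}B_c$. It is sent by $\iota_{m-1}\otimes\id$ to the subcomplex
$Y_{m-1}B_c$ in which the letter $m$ is present. Up to the shift $[1]$, the map
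induced on the quotients is
\[
  P_{m-2}\xrightarrow{\ \iota_{m-2}\ }G_1\cdots G_{m-2}B_c
  \xrightarrow{\ \id\otimes\Delta\ }G_1\cdots G_{m-2}F_c^{-1}B_c(-1).
\]
By induction and \eqref{eq_absorb}, the maps on subcomplexes and on quotients are
homotopy equivalences. Both subcomplexes are termwise split, so $\iota_m$ is one
too.
\end{proof}

For $k\ge1$ put $K_k=\Homb(P_{2k-2},\un)[-1]$, forgetting the internal degree.
Lemma \ref{lem_match} describes this complex explicitly. Write an arc as a pair of
brackets $\op\ \cl$, and a domino as a symbol $\square$ occupying two positions.
Then $K_k$ has a basis of words of length $2k-2$ in these symbols, with balanced
brackets. The degree of a word is one more than its number of dominoes. Up to
isomorphism, the differential is the sum, over all pairs of adjacent brackets, of
the following replacements, with a factor $-1$ for each domino to the left of the
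pair:
\begin{equation}\label{eq_rules}
\begin{aligned}
  \op A\,\underline{\cl\op}\,B\cl&\mapsto\op A\dm B\cl, &\qquad
  \underline{\op\cl}&\mapsto -y\dm\ \text{ or }\ -x\dm,\\
  \underline{\op\op}\,A\cl B\cl&\mapsto\dm A\op B\cl, &
  \op B\op A\,\underline{\cl\cl}&\mapsto\op B\cl A\dm.
\end{aligned}
\end{equation}
Here the chosen pair is underlined, $A$ and $B$ are balanced words, and the scalar
is $-y$ when the pair starts at an odd position.

Set $K_0=\kk$. The product $w\cdot w'=w\dm w'$ makes $K=\bigoplus_{k\ge0}K_k$ a dg
algebra with unit in $K_0$. We call $k$ the \emph{weight}.

\begin{cor}\label{cor_split}
There is a homotopy equivalence $C_n\simeq\bigoplus_{k=0}^nK_k[2k-2n]$.
\end{cor}
\begin{proof}
The case $n=0$ is clear. For $n\ge1$ we have $\Wa{-n}=G_1\cdots G_{2n-1}(-1)[1]$,
because $B_s=0$. Filter this complex by the last letter present. The filtration is
termwise split, and its pieces are
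\[
  \un(-2n)[2n]\qquad\text{and}\qquad Y_m(m+1-2n)[2n-1-m],\quad 0\le m\le2n-2.
\]
Apply $\Homb(-,\un)$. The first piece gives $K_0[-2n]$, in internal degree $-2n$. By
Proposition \ref{pro_domino} and Lemma \ref{lem_match}, a piece with odd $m$ gives a
contractible complex, and the piece with $m=2k-2$ gives $K_k[2k-2n]$, in internal
degree $2k-2n$, up to homotopy. Now $C_n$ is the direct sum of its homogeneous
components, and in each of them at most one piece is not contractible.
\end{proof}

The algebra $K$ is obtained by base change from $\ZZ[x,y]$, and base change
preserves homotopy equivalences. So for the rest of the paper we take
$\kk=\ZZ[x,y]$.

\subsection{A hook formula}
For an arc $a$ of a matching $T$, let $h(a)$ be the number of arcs that it encloses,
counting $a$ itself. Let $o(T)$ be the number of arcs whose left end is at an odd
position. Over $\QQ(v,\tau)$, define elements of degree $1$ and weight $k\ge1$ by
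\[
  g_k=\sum_T\frac{\tau^{-o(T)}}{\prod_{a\in T}[h(a)]}\;T,\qquad
  \beta_k=\frac{[k]_y^!}{[k]}\,g_k,
\]
where $T$ runs over the matchings of $2k-2$ points. The \emph{rainbow}
$\rho_k=\op\cdots\op\cl\cdots\cl$ has hooks $1,\dots,k-1$ and
$o(\rho_k)=\lfloor k/2\rfloor$, so its coefficient in $\beta_k$ is $1$.

\begin{lem}\label{lem_hook}
We have $\displaystyle d\beta_k=-\sum_{a=1}^{k-1}\qbc{k}{a}\,\beta_a\cdot\beta_{k-a}$.
\end{lem}

\begin{exa}
The element $\beta_1$ is the empty word, $\beta_2=\op\cl$, and
$\beta_3=\op\op\cl\cl+x\,\op\cl\op\cl$. In $d\beta_3$ the two multiples of
$\op\dm\cl$ cancel, and what remains is $(1-xy)(\dm\op\cl+\op\cl\dm)$.
\end{exa}

\begin{proof}[Proof of Lemma \ref{lem_hook}]
We must show that
\begin{equation}\label{eq_dg}
  dg_k=-\sum_{a+b=k}\frac{[k]}{[a][b]}\;g_a\dm g_b .
\end{equation}
In \eqref{eq_rules}, the number $o$ drops by one if the pair starts at an odd
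position and closes a loop, or starts at an even position and does not. Otherwise
it is unchanged. Hence, in the basis $\tau^{-o(w)}w$, the differential is given by
the rules for $\tau=1$, except for a factor $\tau^{-1}$ when the new domino starts
at an even position. The right side of \eqref{eq_dg} has no such terms, so we may
assume that $\tau=1$. All loops now have the value $-[2]$.

Call $p_j=\op g_j\cl/[j]$ a \emph{block}. Sorting matchings by their outermost arcs,
we see that $g_k$ is the sum of the juxtapositions $p_{j_1}\cdots p_{j_r}$ over all
compositions $(j_1,\dots,j_r)$ of $k-1$. We argue by induction on $k$, and sort the
terms of $dg_k$ by the position of the chosen pair.
\begin{enumerate}
\item A pair straddling two blocks $p_ap_b$ turns them into
$\op g_a\dm g_b\cl/[a][b]$. By induction, the pairs strictly inside a block $p_j$
turn it into $-\sum_{a+b=j}\op g_a\dm g_b\cl/[a][b]$. These two families cancel.

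\item The pairs forming a block $p_1$ contribute $-[2]\sum_{a+b=k}g_a\dm g_b$.

\item For $j\ge2$, the first two brackets of
$p_j=\sum_{u+w=j}\op\op g_u\cl g_w\cl/[u][j]$ turn this block into
\[
  \sum_{u+w=j}\frac{[w]}{[u][u+w]}\dm g_u\,p_w
  =\sum_{u+w=j}\left(\frac{[u+w-1]}{[u+w]}-\frac{[u-1]}{[u]}\right)\dm g_u\,p_w .
\]
Expand $g_u$ into blocks. A term $g_a\dm p_{w_1}\cdots p_{w_r}$, with
$w_1+\dots+w_r=b-1$, then arises once for each $l\le r$, with $w=w_l$ and
$u=1+w_1+\dots+w_{l-1}$. Its coefficients telescope to $[b-1]/[b]$. So these pairs
contribute $\sum_{a+b=k}\frac{[b-1]}{[b]}\,g_a\dm g_b$.

\item Symmetrically, the last two brackets of the blocks $p_j$ with $j\ge2$
contribute $\sum_{a+b=k}\frac{[a-1]}{[a]}\,g_a\dm g_b$.
\end{enumerate}
This gives \eqref{eq_dg}, because
\[
  \frac{[a-1]}{[a]}+\frac{[b-1]}{[b]}-[2]=\frac{[a-1]}{[a]}-\frac{[b+1]}{[b]}
  =-\frac{[a+b]}{[a][b]}.\qedhere
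\]
\end{proof}

\subsection{The area filtration}
Let $\Omega=\bigoplus_k\Omega_k$ be the free associative $\kk$-algebra on generators
$b_k$, for $k\ge1$, of degree $1$ and weight $k$. We give it the differential
\[
  db_k=-\sum_{a=1}^{k-1}\qbc{k}{a}\,b_ab_{k-a}.
\]

\begin{pro}\label{pro_model}
The elements $\beta_k$ have coefficients in $\kk$, and the morphism of dg algebras
$b_k\mapsto\beta_k$ is a homotopy equivalence $\Omega_k\to K_k$ in each weight.
\end{pro}
\begin{proof}
Read a word as a lattice path: $\op$ is a step up, $\cl$ is a step down, and
$\square$ is a step down followed by a step up, which we call a \emph{marked}
valley. The basis of $K_k$ then consists of the paths of length $2k-2$ from height
$0$ to height $0$ that never go below $-1$, each with a set of marked valleys
containing all its valleys at height $-1$. The \emph{area} of a word is the sum of
the heights of its path. The rainbow is the unique word of largest area.

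The first rule in \eqref{eq_rules} keeps the path and marks a valley. Each of the
other three exchanges a step up with a later step down, and so lowers the area.

A matching $T\ne\rho_k$ has a valley. Let $T'$ be the word obtained by marking it.
The coefficient of $T'$ in $d\beta_k$ is the coefficient of $T$ in $\beta_k$, plus a
$\kk$-linear combination of the coefficients of matchings of larger area. By Lemma
\ref{lem_hook} and induction on $k$, the element $d\beta_k$ has coefficients in
$\kk$. By descending induction on the area, so does $\beta_k$.

Now filter $K_k$ by area. The associated graded complex has one summand for each
path, namely a shifted tensor product of complexes $\kk\xrightarrow{\pm1}\kk$, one
for each valley at height $\ge0$. Such a summand is contractible unless there are
no such valleys. The remaining summands are spanned by the words
\[
  \rho_{k_1}\dm\cdots\dm\rho_{k_r},\qquad k_1+\dots+k_r=k.
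\]
The product $\beta_{k_1}\cdots\beta_{k_r}$ is this word plus terms of smaller area.
Give $b_{k_1}\cdots b_{k_r}$ the area of this word. Then $\Omega_k\to K_k$ is a map
of filtered complexes, and its associated graded map is the inclusion of the
remaining summands. It is therefore a quasi-isomorphism. Both complexes are bounded
and free, so it is a homotopy equivalence.
\end{proof}

\section{Extension groups}

\subsection{Koszul complexes}
For $k\ge2$, formula \eqref{eq_carry} shows that $db_k$ is divisible by $\phi_k$.
Write
\[
  db_k=\phi_kz_k.
\]
Since $\Omega$ is torsion-free, $z_k$ is a cocycle, of degree $2$ and weight $k$. Let
$L_k\subset\Omega$ be the subcomplex with basis $z_k^a$ and $z_k^ab_k$, for $a\ge0$:
\begin{equation}\label{eq_L}
  L_k=\kk\oplus\bigoplus_{a\ge1}
  \big(\kk\,z_k^{a-1}b_k\xrightarrow{\ \phi_k\ }\kk\,z_k^a\big).
\end{equation}
Let also $L_1=\kk\oplus\kk\,b_1$, with zero differential.

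\begin{pro}\label{pro_koszul}
Multiplication $\mu:L_1\otimes L_2\otimes L_3\otimes\cdots\to\Omega$ is a homotopy
equivalence in each weight.
\end{pro}

The proof uses the following textbook facts about augmented graded algebras over a
field $\FF$ (see \cite[Ch.~XI]{CE} and \cite[\S\S 3--4]{Cal}). Let $\gamma$ have
weight $m$. Then $\Ext_{\FF[\gamma]}(\FF,\FF)$ has basis $1,\xi$. For $q\ge2$, the
algebra $\Ext_{\FF[\gamma]/(\gamma^q)}(\FF,\FF)$ has basis $\xi^\epsilon\theta^a$,
with $\epsilon\in\{0,1\}$ and $a\ge0$. Here $\xi$ has degree $1$ and weight $m$,
while $\theta$ has degree $2$ and weight $qm$. For a tensor product of such
algebras, the ordered products of these elements form a basis, by the K\"unneth
formula.

\begin{proof}
In each weight, the cone of the chain map $\mu$ is a bounded complex of finite free
modules. By Nakayama's lemma, such a complex is contractible if it is acyclic over
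every residue field $\FF$ of $\kk$. Fix such a field.

Let $m_0=1$, and let $m_1<m_2<\cdots$ be the indices $m\ge2$ with $\phi_m=0$ in
$\FF$. This list may be finite or empty. By Lemma \ref{lem_cyclo}, each $m_i$ divides
the next. By \eqref{eq_L}, the cohomology over $\FF$ of the source of $\mu$ has a
basis whose image consists of the monomials
\begin{equation}\label{eq_monomials}
  b_{m_0}^{\epsilon_0}\,z_{m_1}^{a_1}\,b_{m_1}^{\epsilon_1}\,z_{m_2}^{a_2}\,
  b_{m_2}^{\epsilon_2}\cdots,\qquad \epsilon_i\in\{0,1\},\quad a_i\ge0 .
\end{equation}

On the other side, $\Omega\otimes\FF$ is the normalized cochain algebra of the
commutative algebra $D=\bigoplus_{k\ge0}\FF\gamma_k$, where
$\gamma_a\gamma_b=\qbc{a+b}{a}\gamma_{a+b}$. So its cohomology is $\Ext_D(\FF,\FF)$.
Write integers in the mixed base $k=\sum k_im_i$, with $0\le k_i<m_{i+1}/m_i$ and no
bound on the last digit if there is one. By \eqref{eq_carry}, we have
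$\gamma_a\gamma_b\ne0$ exactly when $a$ and $b$ add without carrying. Therefore
\[
  D=\bigotimes_{i\ge0}\FF[\gamma_{m_i}]\big/\big(\gamma_{m_i}^{\,m_{i+1}/m_i}\big),
\]
where the last factor, if there is one, is a polynomial ring. Hence
$\Ext_D(\FF,\FF)$ has the basis
\begin{equation}\label{eq_extbasis}
  \xi_0^{\epsilon_0}\,\theta_1^{a_1}\,\xi_1^{\epsilon_1}\,\theta_2^{a_2}\,
  \xi_2^{\epsilon_2}\cdots,
\end{equation}
where $\xi_i$ and $\theta_i$ have weight $m_i$, and degrees $1$ and $2$.

It remains to match \eqref{eq_monomials} with \eqref{eq_extbasis}. For $j<l$, the
weight of $\xi_j\xi_l$ lies strictly between $m_l$ and $2m_l$, so it is none of the
$m_i$. Thus $\xi_i$ and $\theta_i$ span the cohomology of weight $m_i$ in degrees $1$
and $2$. In this weight and these degrees there are no nonzero coboundaries,
because $db_{m_i}=0$ over $\FF$. Finally, $z_{m_i}\ne0$ over $\FF$. Indeed, by
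\eqref{eq_carry}, its coefficient at $b_{m_{i-1}}b_{m_i-m_{i-1}}$ is, up to sign, a
product of factors $\phi_m$ with $m<m_i$ and $m\nmid m_{i-1}$, and none of these
vanishes. So $b_{m_i}$ and $z_{m_i}$ represent nonzero multiples of $\xi_i$ and
$\theta_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
The $a$-th two-term summand in \eqref{eq_L} has weight $ak$ and lies in degrees
$2a-1$ and $2a$. Regard it as contributing $a$ parts equal to $k$ to a partition.
Then
\[
  L_2\otimes L_3\otimes\cdots=\bigoplus_\lambda Q_\lambda,
\]
where $\lambda$ runs over the partitions with all parts at least $2$, and the weight
of $Q_\lambda$ is the sum of the parts. If $\lambda$ has two parts neither of which
divides the other, then $I_\lambda=\kk$ by Lemma \ref{lem_cyclo}, so $Q_\lambda$ is
contractible. Taking $L_1$ into account, Propositions \ref{pro_model} and
\ref{pro_koszul} give
\[
  K_k\simeq\bigoplus_{\lambda\in\hat P(k)}Q_\lambda\ \oplus
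  \bigoplus_{\lambda\in\hat P(k-1)}Q_\lambda[-1],
\]
where the second sum is absent for $k=0$. Insert this in Corollary \ref{cor_split},
with $i=2k$ for the first sum and $i=2k-1$ for the second. This proves (\textit{i})
over $\ZZ[x,y]$, and for every realization by base change.

For (\textit{ii}), the indices $i=0,1$ give $\kk[-2n]$ and $\kk[1-2n]$, while $i=2,3$
give nothing. This settles $n\le1$, and accounts for the two copies of $H_1$ when
$n\ge2$. It remains to show that the cohomology of $Q_\lambda$ is $H_\lambda[-2]$
for nonempty $\lambda$.

Both vanish if $I_\lambda=\kk$, so assume otherwise. Let $m_1<\dots<m_e$ be the
distinct parts of $\lambda$, and put $\kk'=\kk/(\phi_{m_1})$. The complex
$Q_\lambda$ is quasi-isomorphic to the Koszul complex of
$\phi_{m_2},\dots,\phi_{m_e}$ over $\kk'$, ending in degree $2r$. For $e=1$ we are
done. For $e\ge2$, Lemma \ref{lem_cyclo} says that each of these elements is a prime
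number times a unit. The prime $p$ is the same for all of them, since $I_\lambda$
is proper. An invertible linear change therefore turns the sequence into
$(p,0,\dots,0)$, with $e-2$ zeros. The polynomial $\phi_{m_1}$ is primitive, so $p$
is not a zero divisor in $\kk'$. Hence the cohomology consists of $\binom{e-2}{j}$
copies of $\kk'/(p)=\kk/I_\lambda$ in degree $2r-j$, for $0\le j\le e-2$.\qed

\begin{rmk}\label{rmk_check}
One can see that the formula printed in \cite{Mal} fails for $n=6$ without using
Proposition \ref{pro_koszul}. We only need the model
$\bigoplus_{k\le6}\Omega_k[2k-12]$ of $C_6$, which is also the model of \cite{Mal}.
Localize at $\mathfrak{m}=(2,x,y)$, where $\phi_3$, $\phi_5$ and $\phi_6$ are units.
According to the printed formula, the lowest nonzero cohomology group would be
$\kk_\mathfrak{m}/(\phi_2,\phi_4)=\kk_\mathfrak{m}/(y,2)$, in degree $3$. Its
$\Tor_2$ with $\FF_2$ is nonzero, and it would survive in the universal coefficient
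spectral sequence, as $\kk_\mathfrak{m}$ has global dimension $3$. So
$H^1(C_6\otimes\FF_2)$ would be nonzero. But the model is spanned in degree $1$ by
$b_6$, and $db_6$ is nonzero over $\FF_2$, because
$\qbc{6}{2}=\phi_3\phi_5\phi_6$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BHPW} A.~Beliakova, M.~Hogancamp, K.~K. Putyra, and S.~M. Wehrli.
On unification of colored annular $\mathfrak{sl}_2$ knot homology.
arXiv:2305.02977.

\bibitem{BW} A.~Bj\"orner and M.~L. Wachs.
$q$-Hook length formulas for forests.
\emph{J. Combin. Theory Ser. A}, 52:165--187, 1989.

\bibitem{BBRS} R.~Boyd, G.~Boyde, O.~Randal-Williams, and R.~J. Sroka.
Even Temperley--Lieb algebras and the dga of planar loops.
arXiv:2511.08550.

\bibitem{Cal} F.~Callegaro.
The homology of the Milnor fiber for classical braid groups.
\emph{Algebr. Geom. Topol.}, 6:1903--1923, 2006.

\bibitem{CE} H.~Cartan and S.~Eilenberg.
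\emph{Homological Algebra}. Princeton University Press, 1956.

\bibitem{El} B.~Elias.
The two-color Soergel calculus.
\emph{Compos. Math.}, 152:327--398, 2016.

\bibitem{EW} B.~Elias and G.~Williamson.
Soergel calculus.
\emph{Represent. Theory}, 20:295--374, 2016.

\bibitem{Kh} M.~Khovanov.
Categorifications of the colored Jones polynomial.
\emph{J. Knot Theory Ramifications}, 14:111--130, 2005.

\bibitem{Lib} N.~Libedinsky.
Sur la cat\'egorie des bimodules de Soergel.
\emph{J. Algebra}, 320:2675--2694, 2008.

\bibitem{LW} N.~Libedinsky and G.~Williamson.
The anti-spherical category.
\emph{Adv. Math.}, 405, 2022.

\bibitem{Mal} L.~Maltoni.
Infinite dihedral Wakimoto sheaves.
arXiv:2303.16858, March 2023.

\bibitem{MalRed} L.~Maltoni.
Reducing Rouquier complexes.
\emph{Proc. Lond. Math. Soc.}, 2024.

\bibitem{MalSS} L.~Maltoni.
A spectral sequence for Rouquier complexes.
arXiv:2611.39512.

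\bibitem{Mar} N.~S. Markaryan.
Homology of braid groups with nontrivial coefficients.
\emph{Math. Notes}, 59:611--617, 1996.

\bibitem{RW} S.~Riche and G.~Williamson.
Tilting modules and the $p$-canonical basis.
\emph{Ast\'erisque}, 397, 2018.

\end{thebibliography}
\end{document}
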